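\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Slo}{\mathrm{Slope}F}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\uin}{u^{\mathrm{in}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short existence proof for a cross-diffusion system\\ obtained by convex relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
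\noindent
Ducasse, Santambrogio and Yolda\c{s} proved that the relaxation of the energy $\int\rho\log\rho+\mu\log\mu+\rho\mu$ has a Wasserstein gradient flow, in the sense of an energy dissipation inequality, starting from any datum of finite energy. We give a shorter and more elementary proof. An implicit Euler scheme takes the place of the JKO scheme, and a pointwise comparison of the slope with the kinetic energy takes the place of the lower semi-continuity of the slope. The argument works in every dimension and on every bounded open set.
\end{abstract}

\section{Introduction}

Consider two populations in a bounded open set $\Om\subset\R^d$, which diffuse and repel each other according to
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho=\nabla\cdot(\nabla\rho+\rho\nabla\mu),\\
\partial_t\mu=\nabla\cdot(\nabla\mu+\mu\nabla\rho),
\end{cases}
\end{equation}
with no flux through $\partial\Om$. These equations come from a model of territorial competition \cite{AB18} and were analysed in \cite{BRYZ21}. They are parabolic only where $\rho\mu<1$.

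\medskip
Formally, \eqref{eq:system} is the Wasserstein gradient flow of $\int_\Om f_0(\rho,\mu)$, where
\[
f_0(a,b)=a\log a+b\log b+ab .
\]
Since $f_0$ is not convex, this energy is not weakly lower semi-continuous. Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} therefore studied its relaxation
\[
F(\rho,\mu)=\int_\Om f(\rho,\mu),
\]
where $f$ is the convex envelope of $f_0$, and $F=+\infty$ unless both measures have densities. The quadrant splits into a region $B$ where $f=f_0$ and a region $A$ where $f$ depends only on $a+b$. Their main result \cite[Theorem 4.3]{DSY} provides, for each datum of finite energy, solutions of
\[
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \partial_t\mu+\nabla\cdot(\mu w)=0
\]
which have a certain Sobolev regularity and satisfy the \emph{Energy Dissipation Inequality} (EDI)
\begin{equation}\label{eq:EDI}
F(\rho(T),\mu(T))+\frac12\int_0^T\!\!\int_\Om\big(\rho|v|^2+\mu|w|^2\big)+\frac12\int_0^T\Slo(\rho,\mu)\le F(\rho_0,\mu_0).
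\end{equation}
Here $\Slo$ is a rigorous version of $\int\rho|\nabla f_a(\rho,\mu)|^2+\mu|\nabla f_b(\rho,\mu)|^2$.

\medskip
The proof in \cite{DSY}, which is the only one we know of, starts from the JKO scheme \cite{JKO98}; see \cite{DJ26} for a survey of this approach to cross-diffusion. It uses three interpolations in time, because the kinetic energy, the slope and the bound on $\nabla\sqrt{\rho+\mu}$ are each obtained on a different curve. The last bound comes from a flow interchange, justified through Caffarelli's regularity theory on a convex domain. The limit is then taken by means of a lower semi-continuity theorem for $\Slo$, whose proof fills a section.

\medskip
We prove the same theorem (Theorem \ref{th:main} below) without any of these tools. The argument has three parts.
\begin{itemize}
\item We discretize the equations by an implicit Euler scheme with a small viscosity. Each step is solved by Schauder's theorem and the scalar maximum principle. Two test functions then give all the estimates, on a single curve. In the limit we get
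\begin{equation}\label{eq:kinetic}
F(\rho(T),\mu(T))+\int_0^T\!\!\int_\Om\big(\rho|v|^2+\mu|w|^2\big)\le F(\rho_0,\mu_0).
\end{equation}
\item The convexity of $A$ yields the strong convergence of those functions of $(\rho,\mu)$ which, on $A$, depend only on $\rho+\mu$. This identifies the total flux $\rho v+\mu w$ everywhere, and each of the two fluxes where $(\rho,\mu)\in B$.
\item These identities and the Cauchy--Schwarz inequality give $\Slo(\rho,\mu)\le\int\rho|v|^2+\mu|w|^2$. Hence \eqref{eq:kinetic} implies \eqref{eq:EDI}, and we never pass to the limit in the slope.
\end{itemize}

No result of \cite{DSY} is used, but several ideas come from there.\footnote{Statements of \cite{DSY} are numbered as in the arXiv version.} Besides the description of $f$ and the notion of solution, these are the lower bound on the Hessian of $f$ and its use in an entropy estimate (Lemmas 4.8 and 4.9 there), the choice of the quantities that converge strongly (Propositions 3.5 and 3.12), and the role of the pressure (Lemma 3.11). Implicit time stepping in the variables dual to the densities is a standard part of J\"ungel's entropy method \cite{J15}. Implicit schemes that retain two Lyapunov functionals appear, for other systems, in \cite{LM22,HJ23}. Our passage from compactness in space to compactness in space and time is an elementary case of the principle of Rossi and Savar\'e \cite{RS03}.

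\paragraph{Organization of the paper}
Section \ref{sec:conv} computes $f$ and collects its properties. Section \ref{sec:slope} defines the slope, compares it with the kinetic energy, and proves the compactness result. Section \ref{sec:EDI} states the theorem, constructs the scheme and passes to the limit. Throughout, $\R_+=[0,\infty)$, $s=a+b$, $u=(u_1,u_2)=(\rho,\mu)$ and $S=\rho+\mu$.

\section{Convexification}\label{sec:conv}

This section gives an explicit description of $f$. It is convenient to use the logarithmic mean
\[
\Lambda(a,b)=\int_0^1a^tb^{1-t}\,dt ,
\]
which equals $(a-b)/(\log a-\log b)$ for distinct positive $a,b$. It is continuous, concave and $1$-homogeneous on $\R_+^2$, it vanishes on the axes, and $\sqrt{ab}\le\Lambda\le s/2$. We set
\[
A=\{\Lambda\ge1\},\qquad B=\R_+^2\setminus A .
\]
Thus $A$ is closed and convex, $B$ is a relatively open set containing the axes, and $ab<1$ on $B$.

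By homogeneity, the curve $\{\Lambda=1\}$ consists of the points $(\alpha,\beta)$ and $(\beta,\alpha)$ with
\[
\alpha=\frac{\theta e^{-\theta}}{\sinh\theta},\qquad \beta=\frac{\theta e^{\theta}}{\sinh\theta},\qquad\theta\ge0
\]
($\alpha=\beta=1$ at $\theta=0$). The sum $s=2\theta\coth\theta$ increases from $2$ to $\infty$, with positive derivative for $\theta>0$. So $\alpha$ and $\beta$ are continuous functions of $s\ge2$, smooth for $s>2$, and
\[
A=\{(a,b):\ s\ge2,\ \alpha(s)\le a\le\beta(s)\}.
\]
The derivative of $f_0$ along a line $a+b=s$ is
\begin{equation}\label{eq:line}
\partial_af_0-\partial_bf_0=(\log a-\log b)(1-\Lambda(a,b)).
\end{equation}
For $s\ge2$, the minimizers of $f_0$ on this line are therefore $(\alpha,\beta)$ and $(\beta,\alpha)$. In particular $\alpha,\beta,A,B$ are the same as in \cite{DSY}. We define
\[
\tilde f(s)=f_0(\alpha(s),\beta(s)),\qquad
f(a,b)=\begin{cases}\tilde f(a+b)&\text{on }A,\\ f_0(a,b)&\text{on }B.\end{cases}
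\]

\begin{prop}\label{prop:f}
The function $f$ is continuous on $\R_+^2$, is $C^1$ on $(0,\infty)^2$, and is the convex envelope of $f_0$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $f-\frac12s\log s$ is convex;
\item $s\log(s/2)\le f\le s\log s$ and $1+\log a\le f_a\le1+\log a+s$;
\item the pressure $\Pi:=af_a+bf_b-f$ equals $s+ab$ on $B$ and $s\tilde f'(s)-\tilde f(s)=s+\alpha\beta$ on $A$. In particular, it extends continuously to $\R_+^2$ and $0\le\Pi\le s+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:line}, the two partial derivatives of $f_0$ agree at $(\alpha,\beta)$. Since $\alpha'+\beta'=1$, their common value is $\tilde f'$:
\begin{equation}\label{eq:fprime}
\tilde f'(s)=1+\log\alpha+\beta=1+\log\beta+\alpha .
\end{equation}
This extends continuously to $s=2$. Hence $f_0$ and $\tilde f(a+b)$ agree to first order on $\{\Lambda=1\}$, which gives the regularity of $f$.

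To prove (i), we first claim that for $a,b>0$ with $\Lambda(a,b)\le1$,
\begin{equation}\label{eq:hess}
D^2f_0=\begin{pmatrix}1/a&1\\1&1/b\end{pmatrix}\ \ge\ \frac1{2s}\begin{pmatrix}1&1\\1&1\end{pmatrix}=D^2\big(\tfrac12s\log s\big).
\end{equation}
The difference of the two matrices has a positive diagonal, and its determinant is $\frac12\big(\frac1{ab}+\frac2s-2\big)$. If $s\le2$, this is non-negative because $ab\le1$. If $s>2$, then $ab\le\alpha\beta$, so
\[
\frac1{ab}+\frac2s\ge\frac{\sinh^2\theta}{\theta^2}+\frac{\tanh\theta}{\theta}\ge\Big(1+\frac{\theta^2}3\Big)+\Big(1-\frac{\theta^2}3\Big)=2 .
\]
(This is the hyperbolic Wilker inequality \cite{Zhu07}. We used $\sinh\theta\ge\theta+\theta^3/6$ and $\tanh'\theta\ge1-\theta^2$.) This proves \eqref{eq:hess}.

Next, let $c=(\alpha,\beta)$ and $s>2$. We have $\nabla f_0(c)\cdot c''=\tilde f'\,(\alpha''+\beta'')=0$, so \eqref{eq:hess} gives
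\[
\tilde f''(s)=D^2f_0(c)\,c'\cdot c'\ge\frac{(\alpha'+\beta')^2}{2s}=\frac1{2s}.
\]
As $A$ is convex, it cuts any segment of $(0,\infty)^2$ into at most three intervals. The $C^1$ function $f-\frac12s\log s$ is convex on each of them, hence on the whole segment. By continuity, (i) follows.

In particular $f$ is convex, and $f\le f_0$ by construction. Each point of $A$ is a convex combination of $(\alpha,\beta)$ and $(\beta,\alpha)$, where $f_0=\tilde f(s)$. So every convex minorant of $f_0$ lies below $f$, and $f$ is the convex envelope.

One such minorant is $a\log a+b\log b$, which is at least $s\log(s/2)$. The bound $f\le s\log s$ follows from convexity and $f(s,0)=f(0,s)=s\log s$. The bounds on $f_a$ are clear on $B$, and on $A$ they follow from \eqref{eq:fprime} and $\alpha\le a\le\beta$. This proves (ii).

Finally, $a\partial_af_0+b\partial_bf_0-f_0=s+ab$. On $A$ we evaluate this identity at $(\alpha,\beta)$ and obtain (iii).
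\end{proof}

\section{The slope and a compactness result}\label{sec:slope}

In this section we define the slope and prove the two propositions that replace its lower semi-continuity. We shall use the following standard facts, none of which requires any regularity of $\partial\Om$.
\begin{itemize}
\item \emph{Locality}: two Sobolev functions that agree on a measurable set have the same gradient a.e.\ on that set.
\item If $u\in H^1(\Om;\R^2)$ and $\eta$ is Lipschitz, then $\eta(u)\in H^1(\Om)$ and $|\nabla\eta(u)|\le\mathrm{Lip}(\eta)|\nabla u|$.
\item A bounded sequence in $H^1(\Om)$ has an a.e.\ convergent subsequence (Rellich's theorem on balls).
\item On a set of finite measure, a sequence is weakly relatively compact in $L^1$ if and only if it is bounded and equi-integrable (Dunford--Pettis). By the theorems of Vitali and Egorov, if $y^n\deb y$ in $L^1$, then $y$ is the pointwise limit of $y^n$ a.e.\ where that limit exists, and $c^ny^n\deb cy$ whenever $c^n$ is uniformly bounded and tends to $c$ in measure.
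\item On such a set, the integral of a convex, lower semi-continuous function that is bounded below is weakly lower semi-continuous on $L^1$ (Fatou and Mazur).
\end{itemize}

Let $W^{1,\infty}_c(B)$ be the set of Lipschitz functions on $\R_+^2$ whose support is a compact subset of $B$. The support may meet the axes.

\begin{definition}\label{def:H}
A pair $u=(\rho,\mu)$ of probability densities belongs to $\mathcal H$ if $\sqrt S\in H^1(\Om)$ and $\eta(u)\in H^1(\Om)$ for all $\eta\in W^{1,\infty}_c(B)$.
\end{definition}

Fix smooth functions $\chi_k\in W_c^{1,\infty}(B)$ with $0\le\chi_k\le1$, such that $\chi_{k+1}=1$ on $\supp\chi_k$ and each compact subset of $B$ lies in some set $\{\chi_k=1\}$. Put $\zeta_k(a,b)=\chi_k(a,b)\,(a,b)$. If $\chi_k=1$ on $\supp\eta$, then
\[
\eta(u)=\chi_k(u)\,\eta(\zeta_{k+1}(u)).
\]
It is thus enough to check Definition \ref{def:H} on the countably many functions $\chi_k$ and $\zeta_k$.

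For $u\in\mathcal H$ we have $S\in W^{1,1}(\Om)$, with $\nabla S=2\sqrt S\,\nabla\sqrt S$. On $\{u\in B\}$ we define $\nabla u=(\nabla\rho,\nabla\mu)$ by setting $\nabla u=\nabla\zeta_k(u)$ on $\{\chi_k(u)=1\}$. By locality, this does not depend on $k$, and it agrees with the definition in \cite{DSY}, which uses piecewise affine functions instead of $\zeta_k$.

\begin{definition}\label{def:slope}
For $u\in\mathcal H$, the slope is
\[
\Slo(u)=\int_{\{u\in B\}}\bigg(\frac{|\nabla\rho+\rho\nabla\mu|^2}{\rho}+\frac{|\nabla\mu+\mu\nabla\rho|^2}{\mu}\bigg)+\int_{\{u\in A\}}S\,\tilde f''(S)^2\,|\nabla S|^2 ,
\]
with the convention $0/0=0$.
\end{definition}

This is $\int\rho|\nabla f_a(u)|^2+\mu|\nabla f_b(u)|^2$, written out in each region. The value of $\tilde f''(2)$ is irrelevant, since $\nabla S=0$ a.e.\ on $\{S=2\}$.

\subsection{Comparison with the kinetic energy}

\begin{prop}\label{prop:slope}
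Let $u\in\mathcal H$ with $\Pi(u)\in W^{1,1}(\Om)$, and let $v,w$ be vector fields such that
\begin{align}
&\rho v+\mu w=-\nabla\Pi(u)&&\text{a.e.\ in }\Om,\label{eq:total}\\
&\rho v=-(\nabla\rho+\rho\nabla\mu),\quad \mu w=-(\nabla\mu+\mu\nabla\rho)&&\text{a.e.\ in }\{u\in B\}.\label{eq:fluxB}
\end{align}
Then $\Slo(u)\le\int_\Om\rho|v|^2+\mu|w|^2$.
\end{prop}

\begin{proof}
On $\{u\in B\}$ the two integrands are equal, and on $\{u\in A,\ S=2\}$ that of the slope vanishes. On $\{u\in A,\ 2+1/k<S<k\}$, the function $\Pi(u)=S\tilde f'(S)-\tilde f(S)$ coincides with a smooth Lipschitz function of $S$. By locality, $\nabla\Pi(u)=S\tilde f''(S)\nabla S$ there. Hence, a.e.\ on $\{u\in A,\ S>2\}$,
\[
S\,\tilde f''(S)^2|\nabla S|^2=\frac{|\rho v+\mu w|^2}{\rho+\mu}\le\rho|v|^2+\mu|w|^2 .\qedhere
\]
\end{proof}

\subsection{Compactness}

We call a continuous function $\Phi:\R_+^2\to\R$ \emph{admissible} if $|\Phi|\le C(1+s)$ and the restriction of $\Phi$ to $A$ depends only on $s$. The functions $\sqrt s$, $\Pi$ and all $\eta\in W^{1,\infty}_c(B)$ are admissible.

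\begin{prop}\label{prop:compact}
Let $u^n:\Om\to\R_+^2$ converge to $u$ weakly in $L^1$. Assume that $\sqrt{S^n}$ is bounded in $H^1(\Om)$, and that so is $\eta(u^n)$ for each $\eta\in W^{1,\infty}_c(B)$. Then $\Phi(u^n)\to\Phi(u)$ in $L^1(\Om)$ for every admissible $\Phi$.
\end{prop}

\begin{proof}
The sequence $\Phi(u^n)$ is equi-integrable, so it suffices to prove a.e.\ convergence along a subsequence of any given subsequence. By a diagonal extraction, we may assume that $S^n$, $\chi_k(u^n)$ and $\zeta_k(u^n)$ converge a.e.\ for all $k$. The limit of $S^n$ is then $S$. Let
\[
E=\big\{x\in\Om:\ \lim_n\chi_k(u^n(x))>0\text{ for some }k\big\}.
\]
On $E$, the sequence $u^n=\zeta_k(u^n)/\chi_k(u^n)$ converges a.e., necessarily to $u$. So $\Phi(u^n)\to\Phi(u)$ a.e.\ on $E$.

For a.e.\ $x\notin E$, the sequence $u^n(x)$ is bounded and has no cluster point in $B$, so $\dist(u^n(x),A)\to0$. The function $\dist(\cdot,A)$ is convex and Lipschitz. Weak lower semi-continuity and Vitali's theorem give
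\[
\int_{\Om\setminus E}\dist(u,A)\le\liminf_n\int_{\Om\setminus E}\dist(u^n,A)=0 .
\]
Thus, for a.e.\ $x\notin E$, the point $u(x)$ and all the cluster points of $u^n(x)$ lie in $A\cap\{a+b=S(x)\}$. Since $\Phi$ is constant on that set, $\Phi(u^n(x))\to\Phi(u(x))$.
\end{proof}

\section{Existence of solutions in the EDI sense}\label{sec:EDI}

We now recall the notion of solution of \cite{DSY} and prove the existence theorem. Fix $T>0$ and let $Q=(0,T)\times\Om$.

\begin{definition}
The class $L^2\mathcal H$ consists of the curves $u=(\rho,\mu)$ such that $\rho,\mu\in AC_2([0,T];W_2(\Om))$, $u(t)\in\mathcal H$ for a.e.\ $t$, and the functions $\sqrt S$ and $\eta(u)$, for all $\eta\in W^{1,\infty}_c(B)$, belong to $L^2(0,T;H^1(\Om))$.
\end{definition}

\begin{definition}
A curve $u\in L^2\mathcal H$ is an \emph{EDI gradient flow} of $F$ with datum $\uin=(\rho_0,\mu_0)$ if there are vector fields $v,w$ such that \eqref{eq:EDI} holds and the fluxes $J=(J_1,J_2)=(\rho v,\mu w)$ solve the continuity equations with no-flux boundary conditions, that is,
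\begin{equation}\label{eq:CE}
\int_\Om\big(u_i(t)-\uin_i\big)\varphi=\int_0^t\!\!\int_\Om J_i\cdot\nabla\varphi\qquad\text{for }t\in[0,T],\ \varphi\in C^1(\R^d),\ i=1,2 .
\end{equation}
\end{definition}

\begin{theorem}\label{th:main}
Let $\Om\subset\R^d$ be a bounded open set, and let $\uin$ be a pair of probability measures on $\Om$ with $F(\uin)<\infty$. Then $F$ has an EDI gradient flow with datum $\uin$. It can be chosen so that \eqref{eq:kinetic} holds, and \eqref{eq:total}--\eqref{eq:fluxB} hold for a.e.\ $t$.
\end{theorem}

\subsection{The implicit scheme}

Let $\tau\in(0,1]$, which will be both the time step and the viscosity. We set
\[
g(a,b)=a\log a+b\log b-s+2\ge0,\qquad f_\tau=f+\tau g,\qquad G(u)=\int_\Om g(u),\qquad F_\tau=F+\tau G .
\]
Note that $\nabla g=(\log a,\log b)$. The unknown of the scheme is $z=\nabla f_\tau(u)$, so we first invert this relation.

\begin{lemma}\label{lem:U}
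The map $\nabla f_\tau:(0,\infty)^2\to\R^2$ is a bijection, and its inverse $U$ is locally Lipschitz. For every $K\ge1$ there is $L>0$ such that, for $z\in[-L,L]^2$ and $i=1,2$,
\begin{equation}\label{eq:faces}
z_i=L\ \Longrightarrow\ U_i(z)\ge K,\qquad\quad z_i=-L\ \Longrightarrow\ U_i(z)\le1/K .
\end{equation}
\end{lemma}

\begin{proof}
The function $u\mapsto f_\tau(u)-z\cdot u$ is strictly convex and superlinear on $\R_+^2$. Its minimizer is not on the axes, because $f=f_0$ near them and so the inward derivative is $-\infty$. Hence $\nabla f_\tau$ is a bijection. If $U(z)=(a,b)$, Proposition \ref{prop:f}(ii) gives
\begin{equation}\label{eq:z1}
1+(1+\tau)\log a\le z_1\le1+(1+\tau)\log a+a+b ,
\end{equation}
and similarly for $z_2$. In particular $U$ is locally bounded. Since $D^2g\ge I/R$ on $(0,R]^2$, we have
\[
(z-z')\cdot(U(z)-U(z'))\ge\frac\tau R\,|U(z)-U(z')|^2
\]
whenever $U(z),U(z')\in(0,R]^2$. So $U$ is locally Lipschitz.

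Take $z'=(z_2,z_1)$ in this inequality. By symmetry $U(z')=(b,a)$, and we find that $z_1\ge z_2$ implies $a\ge b$. On the side $z_1=L$ of the square, \eqref{eq:z1} therefore gives $L\le1+(1+\tau)\log a+2a$. On the side $z_1=-L$, it gives $1+(1+\tau)\log a\le-L$. For large $L$ this proves \eqref{eq:faces} with $i=1$, and the case $i=2$ is symmetric.
\end{proof}

\begin{prop}\label{prop:step}
Let $\bar u:\Om\to[1/K,K]^2$ be measurable. There is $z\in H^1\cap L^\infty(\Om;\R^2)$ such that $u=U(z)$ and $J_i=-u_i\nabla z_i$ satisfy
\begin{equation}\label{eq:step}
\int_\Om(u_i-\bar u_i)\varphi=\tau\int_\Om J_i\cdot\nabla\varphi\qquad\text{for }\varphi\in H^1(\Om),\ i=1,2 .
\end{equation}
\end{prop}

\begin{proof}
Take $L$ as in Lemma \ref{lem:U}, and let $\lambda>0$ be a Lipschitz constant of $U$ on $[-L,L]^2$. Let $\mathcal C$ be the closed convex set of maps in $L^2(\Om;\R^2)$ with values in this square. For $y\in\mathcal C$, the functions $U_i(y)$ lie between two positive constants independent of $y$. By the Lax--Milgram lemma, there is a unique $z=\mathcal Ty\in H^1(\Om;\R^2)$ such that
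\begin{equation}\label{eq:linear}
\int_\Om\lambda z_i\varphi+\tau\,U_i(y)\nabla z_i\cdot\nabla\varphi=\int_\Om\big(\lambda y_i-U_i(y)+\bar u_i\big)\varphi\qquad\text{for }\varphi\in H^1(\Om),\ i=1,2 .
\end{equation}
The quantity $\lambda y_i-U_i(y)$ is non-decreasing in $y_i$. By \eqref{eq:faces}, it lies between $-\lambda L-1/K$ and $\lambda L-K$, so
\[
|\lambda y_i-U_i(y)+\bar u_i|\le\lambda L .
\]
Testing \eqref{eq:linear} with $(z_i-L)_+$ and $(z_i+L)_-$ gives $|z_i|\le L$. Thus $\mathcal T(\mathcal C)\subset\mathcal C$.

Testing with $z_i$ shows that $\mathcal T(\mathcal C)$ is bounded in $H^1$. Being also bounded in $L^\infty$, it is relatively compact in $L^2$. If $y^n\to y$ in $\mathcal C$, then $U_i(y^n)\nabla\varphi\to U_i(y)\nabla\varphi$ in $L^2$. So every weak $H^1$ cluster point of $\mathcal Ty^n$ solves \eqref{eq:linear} and equals $\mathcal Ty$, and $\mathcal T$ is continuous. Schauder's theorem gives a fixed point, for which \eqref{eq:linear} reduces to \eqref{eq:step}.
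\end{proof}

The new state $u$ belongs to $H^1$ and takes its values in a compact subset of $(0,\infty)^2$. The step can therefore be iterated, and the test functions used in the next proof are allowed. We write
\[
D=\int_\Om\frac{|J_1|^2}{\rho}+\frac{|J_2|^2}{\mu},\qquad M(a,b)=\begin{pmatrix}1&a\\b&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:est}
In the setting of Proposition \ref{prop:step}, we have
\begin{gather}
F_\tau(u)+\tau D\le F_\tau(\bar u),\qquad G(u)+2\tau\int_\Om|\nabla\sqrt S|^2\le G(\bar u),\label{eq:two}\\
J_1+J_2=-\nabla\big(\Pi(u)+\tau S\big)\ \text{ in }\Om,\qquad J=-(M(u)+\tau I)\nabla u\ \text{ in }\{u\in B\}.\label{eq:fluxes}
\end{gather}
Moreover, for each $\eta\in W^{1,\infty}_c(B)$ there is a constant $C_\eta$, independent of $\tau$ and $\bar u$, such that
\begin{equation}\label{eq:eta}
\int_\Om|\nabla\eta(u)|^2\le C_\eta D .
\end{equation}
\end{lemma}

\begin{proof}
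We use the convexity of $f_\tau$ and of $g$, and test \eqref{eq:step} with $z_i$ and with $\log u_i$:
\begin{align*}
F_\tau(u)-F_\tau(\bar u)&\le\int_\Om z\cdot(u-\bar u)=-\tau D,\\
G(u)-G(\bar u)&\le\sum_i\int_\Om(u_i-\bar u_i)\log u_i=-\tau\sum_i\int_\Om\nabla z_i\cdot\nabla u_i .
\end{align*}
Let $\xi_i=z_i-\frac12(1+\log S)\in H^1(\Om)$. Then $\xi$ is the gradient, evaluated at $u$, of the function $f_\tau-\frac12s\log s$, which is convex by Proposition \ref{prop:f}(i). Hence $(\xi(x')-\xi(x))\cdot(u(x')-u(x))\ge0$. Taking difference quotients, we get $\sum_i\nabla\xi_i\cdot\nabla u_i\ge0$, that is,
\[
\sum_i\nabla z_i\cdot\nabla u_i\ge\frac{|\nabla S|^2}{2S}=2|\nabla\sqrt S|^2 .
\]
This proves \eqref{eq:two}.

The function $u\cdot z-f_\tau(u)$ equals $\Pi(u)+\tau(S-2)$, and by the chain rule its gradient is $\sum_iu_i\nabla z_i$. This is the first identity in \eqref{eq:fluxes}. The second follows by locality, since on $\{u\in B\}$
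\[
z_1=1+(1+\tau)\log\rho+\mu,\qquad z_2=1+(1+\tau)\log\mu+\rho .
\]
Finally, $\det(M+\tau I)\ge1-ab>0$ on $B$, so $(M+\tau I)^{-1}$ is bounded on the compact set $\supp\eta$, uniformly in $\tau$. Where $u\in\supp\eta$, we thus have
\[
|\nabla u|^2\le C|J|^2\le C'\big(|J_1|^2/\rho+|J_2|^2/\mu\big).
\]
Elsewhere $\nabla\eta(u)=0$ a.e. This proves \eqref{eq:eta}.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textbf{Step 1. Approximate solutions.}
For an integer $n\ge T$, set $\tau=T/n$, and let $u^n(0)$ be obtained by truncating both components of $\uin$ to $[1/n,n]$. By Proposition \ref{prop:f}(ii), the assumption $F(\uin)<\infty$ means that $(\rho_0+\mu_0)\log(\rho_0+\mu_0)\in L^1$, and we have $|f|+g\le C(1+s\log(1+s))$. Dominated convergence gives
\[
u^n(0)\to\uin\ \text{ in }L^1,\qquad G(u^n(0))\to G(\uin)<\infty,\qquad F_\tau(u^n(0))\to F(\uin).
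\]
Starting from $u^n(0)$, we apply Proposition \ref{prop:step} $n$ times. For $t\in((k-1)\tau,k\tau]$, let $u^n(t)$, $J^n(t)$ and $D^n(t)$ be the quantities produced at the $k$-th step. Summing \eqref{eq:step} and \eqref{eq:two}, and using $F\le F_\tau$, we get
\begin{gather}
\int_\Om\big(u^n_i(t)-u^n_i(0)\big)\varphi=\int_0^{\tau\lceil t/\tau\rceil}\!\!\int_\Om J_i^n\cdot\nabla\varphi\qquad\text{for }\varphi\in C^1(\R^d),\label{eq:CEn}\\
F(u^n(T))+\int_0^TD^n\le F_\tau(u^n(0)).\label{eq:En}
\end{gather}
The mass is conserved and $F$ is bounded below. Together with the second inequality in \eqref{eq:two}, this yields
\begin{equation}\label{eq:bounds}
\sup_tG(u^n(t))+\int_0^TN^n(t)\,dt\le C,\qquad\text{where }N^n(t):=D^n(t)+\big\|\sqrt{S^n(t)}\big\|_{H^1}^2 ,
\end{equation}
with $C$ independent of $n$.

\medskip
\textbf{Step 2. Weak limits.}
By the bound on $G$, the functions $u^n(t)$ are equi-integrable in $\Om$, uniformly in $n$ and $t$. For $E\subset Q$ we have
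\[
\Big(\iint_E|J_i^n|\Big)^2\le\iint_Eu_i^n\ \int_0^TD^n ,
\]
so $J^n$ is bounded and equi-integrable in $Q$. Along a subsequence, $J^n\deb J$ in $L^1(Q)$.

The right-hand side of \eqref{eq:CEn} then converges for every $t$. Since $(u^n(t))_n$ is weakly relatively compact in $L^1(\Om)$, it converges weakly, for every $t$, to a limit $u(t)$ satisfying \eqref{eq:CE}. Taking $\varphi=1$ shows that $\rho(t)$ and $\mu(t)$ are probability densities. By dominated convergence in $t$, we also have $u^n\deb u$ in $L^1(Q)$.

Both $f$ and the function $(r,j)\mapsto|j|^2/r$ are convex, lower semi-continuous and bounded below, the latter being extended by $0$ at the origin and by $+\infty$ at $(0,j)$ for $j\ne0$. We can therefore pass to the limit in \eqref{eq:En}. We find that $J=(\rho v,\mu w)$ for some fields $v,w$, and that \eqref{eq:kinetic} holds.

By \cite[Theorem 8.3.1]{AGS08}, a narrowly continuous curve in $\mathcal P_2(\R^d)$ which solves a continuity equation with $\int_0^T\|v(t)\|_{L^2(\rho(t))}\,dt<\infty$ is absolutely continuous for $W_2$, with speed at most $\|v(t)\|_{L^2(\rho(t))}$. By \eqref{eq:CE} and \eqref{eq:kinetic}, this applies to $\rho$ and $\mu$ extended by zero, and shows that they belong to $AC_2([0,T];W_2(\Om))$.

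\medskip
\textbf{Step 3. Strong limits.}
Let $\Phi$ be admissible and set $e^n(t)=\|\Phi(u^n(t))-\Phi(u(t))\|_{L^1(\Om)}$, which is bounded uniformly in $n$ and $t$. Fix $R>0$. For each $t$, estimate \eqref{eq:eta} allows us to apply Proposition \ref{prop:compact} along the indices $n$ for which $N^n(t)\le R$. Hence $e^n\mathbf 1_{\{N^n\le R\}}\to0$ pointwise in $t$. By \eqref{eq:bounds}, the set $\{N^n>R\}$ has measure at most $C/R$, so $\limsup_n\int_0^Te^n\le C'/R$. As $R$ is arbitrary,
\begin{equation}\label{eq:strong}
\Phi(u^n)\to\Phi(u)\quad\text{in }L^1(Q).
\end{equation}
By \eqref{eq:eta} and \eqref{eq:bounds}, the sequences $\sqrt{S^n}$ and $\eta(u^n)$, for $\eta\in W^{1,\infty}_c(B)$, are bounded in $L^2(0,T;H^1(\Om))$. By \eqref{eq:strong}, they converge weakly in this space to $\sqrt S$ and $\eta(u)$. Since membership in $\mathcal H$ amounts to countably many conditions, $u(t)\in\mathcal H$ for a.e.\ $t$. Thus $u\in L^2\mathcal H$.

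\medskip
\textbf{Step 4. The fluxes.}
We use \eqref{eq:strong} with $\Phi=\Pi$ in the first identity of \eqref{eq:fluxes}, and obtain $J_1+J_2=-\nabla\Pi(u)$ in the sense of distributions in $Q$. So, for a.e.\ $t$, we have $\Pi(u(t))\in W^{1,1}(\Om)$ and \eqref{eq:total} holds.

The second identity of \eqref{eq:fluxes} and locality give
\[
\chi_k(u^n)\,J^n=-\chi_k(u^n)\big(M(u^n)+\tau I\big)\nabla\zeta_{k+1}(u^n).
\]
The coefficients $\chi_k(u^n)$ and $\chi_k(u^n)M(u^n)$ are uniformly bounded, and they converge in measure by \eqref{eq:strong}. The factors $J^n$ and $\nabla\zeta_{k+1}(u^n)$ converge weakly in $L^1(Q)$. In the limit, $\chi_k(u)J=-\chi_k(u)M(u)\nabla\zeta_{k+1}(u)$ for every $k$, which is \eqref{eq:fluxB}.

Proposition \ref{prop:slope} now gives $\Slo(u(t))\le\int_\Om\rho|v|^2+\mu|w|^2$ for a.e.\ $t$. Inserting this into \eqref{eq:kinetic}, we obtain \eqref{eq:EDI}.
\end{proof}

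\begin{remark}
By \eqref{eq:total} and \eqref{eq:fluxB}, our solution satisfies $v=-\nabla f_a(u)$ and $w=-\nabla f_b(u)$ if and only if $v=w$ a.e.\ on $\{u\in A\}$. This equality is not part of the existence theorem, and we do not address it. For $d=1$, it follows from the chain rule in \cite[Sections 5 and 6]{DSY}, which applies to every EDI gradient flow. We also do not claim that the solution built here is a limit of the JKO scheme.
\end{remark}

\end{document}
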